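\documentclass[12pt]{article}
\usepackage{cite,amssymb,amsmath}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\der}{\partial}
\newcommand{\ka}{\varkappa}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Lor}{\mathsf{L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title{\bf\normalsize ON NORMALIZABLE SOLUTIONS AND TRANSITION AMPLITUDES \\
IN PRECANONICAL QUANTUM GRAVITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The precanonical Schr\"odinger equation of vielbein gravity is studied in four
Lorentzian dimensions, with all of its terms and all 24 components of the spin
connection retained. Its two connection-dependent terms are shown to combine into
the generator of Lorentz rotations. For every cosmological constant and every
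operator ordering, exact solutions are constructed which have unit norm at each
space-time point, once the volume of the Lorentz group is factored out, and which
reproduce on average any given smooth metric on a compact region. Green functions
are shown to exist on Lorentz invariant wave functions, and not to exist, even
locally, without this restriction. The measure originally built from the
vielbein operators is found to vanish identically.
\end{abstract}

\section{Introduction}

A field theory can be put into Hamiltonian form without choosing a time
coordinate. In the De Donder-Weyl formulation \cite{dw} each field $y^a$ has one
polymomentum $p^\mu_a=\der L/\der y^a_\mu$ for each space-time direction, and the
role of the Hamiltonian is played by $H=y^a_\mu p^\mu_a-L$. Kanatchikov's
precanonical quantization \cite{prec} assigns to these data a wave function
$\Psi(y,x)$ with values in the complexified Clifford algebra of space-time. It
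obeys the equation $i\hbar\ka\gamma^\mu\nabla_\mu\Psi=\hat H\Psi$, where $1/\ka$
is an elementary volume.

In \cite{source} this scheme was applied to the Einstein-Palatini Lagrangian. The
wave function then depends on the spin connection coefficients $\omega_\mu^{IJ}$
and on $x^\mu$. In its present form \cite{mink,recent} the Schr\"odinger equation
reads
\beq\label{pse}
\gamma^{IJ}\frac{\der}{\der\omega_\mu^{IJ}}
\Big(\der_\mu\Psi+\frac18\,\omega_{\mu KL}[\gamma^{KL},\Psi]
-\omega_\mu{}^{KM}\omega_{\beta M}{}^{L}\frac{\der\Psi}{\der\omega_\beta^{KL}}\Big)
+\lambda\Psi=0 ,
\eeq
up to operator ordering. Here $\gamma^I$ are flat Dirac matrices of signature
$+---$, $\gamma^{IJ}=\gamma^{[I}\gamma^{J]}$, $\kappa_E$ is Einstein's constant,
and $\lambda=\pm\Lambda/(\hbar\ka\kappa_E)^2$, according to the sign convention
for $\Lambda$. The action of the spin connection by a commutator was not
specified in \cite{source}; we take it from \cite{mink}. In the units
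$\hbar\ka\kappa_E=1$ the vielbein and the metric are the operators
\beq\label{eg}
\hat e^\mu_I=-i\gamma^J\frac{\der}{\der\omega_\mu^{IJ}},\qquad
\hat g^{\mu\nu}=-\eta^{IK}\eta^{JL}
\frac{\der^2}{\der\omega_\mu^{IJ}\der\omega_\nu^{KL}} .
\eeq

Quantum geometry is meant to be described by the normalized solutions of
(\ref{pse}) and by its Green functions $\langle\omega,x|\omega',x'\rangle$. The
existence of normalized solutions was singled out in \cite{foam} as an open
problem on which the viability of the theory depends. The solutions known to us
all come from truncations. One component of $\omega$ is kept in \cite{source},
and some terms of the equation are dropped in \cite{foam}. The quantum Minkowski
space of \cite{mink,recent} is obtained by putting $\omega=0$ in the coefficients
and $\lambda=0$.

Here both questions are treated for the complete equation. Sections 2 and 3
isolate its Lorentz invariant sector and define the scalar product there. The
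main result, in Section 4, is that the equation has exact solutions with an
arbitrarily prescribed smooth periodic distribution of the metric. Normalized
states of curved space-times follow in Section 5. Section 6 deals with the Green
functions.

\section{The Schr\"odinger equation and Lorentz rotations}

We regard each $\omega_\mu$ as an element of $\mathfrak g=so(1,3)$, with the
invariant product $\xi\cdot\zeta=\xi_{IJ}\zeta^{IJ}$. Derivatives are normalized
by $\delta\Psi=\delta\omega_\mu^{IJ}\,\der\Psi/\der\omega_\mu^{IJ}$, summed over
all $I,J$. This is the normalization which gives the polymomenta
$\mathfrak e\,e^{[\alpha}_Ie^{\beta]}_J/\kappa_E$ of \cite{source,mink,recent}.

Let $S(\xi)=\frac14\xi_{IJ}\gamma^{IJ}$ be the spinor representation. The group
$\Lor=SO^+(1,3)$ acts on the four $\omega_\mu$ by the adjoint action, written
$h\omega$, and on wave functions by
\beq
(U(h)\Psi)(\omega,x)=S(h)\Psi(h^{-1}\omega,x)S(h)^{-1}.
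\eeq
The generator of this action is
\beq\label{J}
J(\xi)\Psi=[S(\xi),\Psi]-[\xi,\omega_\beta]^{KL}
\frac{\der\Psi}{\der\omega_\beta^{KL}} .
\eeq
Now, the second term in the parentheses in (\ref{pse}) is
$\frac12[S(\omega_\mu),\Psi]$. In the third term only the antisymmetric part of
$(\omega_\mu\omega_\beta)^{KL}$ contributes, and it equals
$\frac12[\omega_\mu,\omega_\beta]^{KL}$. The two terms therefore add up to one
half of (\ref{J}) at $\xi=\omega_\mu$.

To examine other orderings, choose a basis of $\mathfrak g$ with
$[T_b,T_c]=f_{bc}{}^dT_d$, and write $\der^\mu_a=\der/\der\omega^a_\mu$ and
$$
\Gamma^\mu:=\gamma^{IJ}\frac{\der}{\der\omega_\mu^{IJ}}=:\Sigma^a\der^\mu_a,\quad
s_b:=[S(T_b),\,\cdot\,],\quad L_b:=-f_{bc}{}^d\omega^c_\beta\der^\beta_d ,
$$
so that $J_b=s_b+L_b$. The expressions to be ordered are
$\Sigma^as_b\,\der^\mu_a\omega_\mu^b$ and
$\Sigma^af_{bc}{}^d\,\der^\mu_a\omega^b_\mu\omega^c_\beta\der^\beta_d$.
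In the first, interchanging $\der$ and $\omega$ gives a multiple of
$\Sigma^as_a$, and interchanging $\Sigma^a$ and $s_b$ gives a multiple of
$\Sigma^aL_a$. In the second, a contraction of $\der^\mu_a$ with either $\omega$
gives a multiple of $\Sigma^aL_a$. All other contractions contain
$f_{bc}{}^c=0$. Hence every ordering has the form $D\Psi=0$ with
\beq\label{D}
D=\Gamma^\mu\Big(\der_\mu+\frac12\omega_\mu^aJ_a\Big)
+c_1\Sigma^aL_a+c_2\Sigma^as_a+\lambda .
\eeq
From now on $c_1,c_2,\lambda$ are arbitrary real numbers.

Let $\Psi$ be \emph{invariant}, i.e.\ $U(h)\Psi=\Psi$ for all $h$. Then
$L_a\Psi=-s_a\Psi$. Let it also take values in the odd part of the Clifford
algebra. Each $\gamma^K$ and each $\gamma^{KLM}$ commutes with three of the six
$\gamma^{IJ}$ and anticommutes with the other three, so that
$\gamma^{IJ}\Psi\gamma_{IJ}=0$. Since $\gamma^{IJ}\gamma_{IJ}=-12$, we obtain
$\Sigma^as_a\Psi=\frac14\gamma^{IJ}[\gamma_{IJ},\Psi]=-3\Psi$. Thus \emph{on odd
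invariant wave functions the complete equation is equivalent to}
\beq\label{red}
\Gamma^\mu\der_\mu\Psi+\lambda'\Psi=0,\qquad \lambda':=\lambda+3(c_1-c_2).
\eeq
At $\lambda'=0$ this is the equation used in \cite{mink} as a truncation.

Note that the Weyl ordering of $\der$ and $\omega$ in the spin term alone gives
$(c_1,c_2)=(0,-1)$, and so the value 3 quoted in the first paper of
\cite{recent}. On the other hand, $\Gamma^\mu$ commutes with $J_a$, whence
$[\Gamma^\mu,\omega^a_\mu J_a]=4\Sigma^aJ_a$. Symmetrizing these two factors gives
$c_1=c_2$ and generates no cosmological term on invariant states.

\section{The scalar product}

We use the Fourier transform along the fibres,
$\Psi(\omega,x)=\int d^{24}\pi\,e^{i\pi^\mu\cdot\omega_\mu}\psi(\pi,x)$, with the
measures normalized to make it unitary. It commutes with $U(h)$, and it turns
$\hat g^{\mu\nu}$ into multiplication by $g^{\mu\nu}(\pi)=\pi^\mu\cdot\pi^\nu$.

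The measure proposed in \cite{source} for $n$ dimensions contains a positive
power of
$$
\hat{\mathfrak e}^{-1}=\tfrac1{n!}\,\epsilon^{I_1\dots I_n}
\epsilon_{\mu_1\dots\mu_n}\hat e^{\mu_1}_{I_1}\cdots\hat e^{\mu_n}_{I_n}.
$$
By (\ref{eg}), this operator multiplies $\psi$ by
$t_{J_1\dots J_n}\gamma^{J_1}\cdots\gamma^{J_n}$, where
$$
t_{J_1\dots J_n}=\tfrac1{n!}\,\epsilon^{I_1\dots I_n}\epsilon_{\mu_1\dots\mu_n}
\pi^{\mu_1}_{I_1J_1}\cdots\pi^{\mu_n}_{I_nJ_n}.
$$
The tensor $t$ is symmetric, because interchanging two factors changes the sign
of both $\epsilon$-s. It is therefore determined by
$t(v,\dots,v)=\det\|\pi^\mu_{IJ}v^J\|$. This determinant vanishes, since
$v^I\pi^\mu_{IJ}v^J=0$. Hence \emph{$\hat{\mathfrak e}^{-1}=0$ in every dimension
$n\ge2$, and the scalar product built from it is identically zero.}

We must therefore use the weight $(\det\hat g^{\mu\nu})^3$, which appears in
\cite{recent} as another way of writing $\hat{\mathfrak e}^{-6}$. We take its
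absolute value. The measure $|\det\hat g|^3d^{24}\omega$ is unchanged by
coordinate transformations, whose Jacobian enters its two factors with the powers
$6$ and $-6$. On invariant states the corresponding integral contains the
infinite volume of $\Lor$. We remove it by the usual group averaging
\cite{raq}, which requires some information on the orbits.

In the chiral basis $\gamma^0$ interchanges two $2\times2$ blocks and
$S(\xi)=\diag(\xi_+,-\xi_+^\dagger)$, where $\xi\mapsto\xi_+$ is an isomorphism of
$\mathfrak g$ onto $sl(2,\CC)$. So $\pi$ amounts to four arbitrary traceless
matrices $Z^\mu:=4i\pi^\mu_+$, and $\Gamma^\mu$ becomes left multiplication by
$\diag(Z^\mu,Z^{\mu\dagger})$. With $Z(k):=Z^\mu k_\mu$ and
$G^{\mu\nu}:=\frac12\tr Z^\mu Z^\nu$ we have
\beq\label{G}
Z(k)^2=G^{\mu\nu}k_\mu k_\nu,\qquad g^{\mu\nu}=\tfrac12\re G^{\mu\nu}.
\eeq

Call a point of $\mathfrak g^4$ \emph{regular} if its four components span
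$sl(2,\CC)$ over $\CC$. Such points form an open dense cone. The group $\Lor$ acts
on $sl(2,\CC)$ as the closed matrix group $SO(3,\CC)$, and
$\|h^{-1}\|=\|h\|$ in this representation. A linear map is determined by its
values on a basis. Hence the action on regular points is free, and
\beq\label{proper}
\|h\|\le C\,|h\pi|
\eeq
uniformly on compact sets of regular $\pi$. In particular, it is proper there.

Let $\mathcal M$ be the set of matrices $g^{\mu\nu}$ of signature $+---$, and let
$\mathcal R=\{\pi: g(\pi)\in\mathcal M\}$. All points of $\mathcal R$ are
regular. Indeed, the real span of the $Z^\mu$ contains a three-dimensional space
$V$ on which $\re\tr Z^2$ is negative definite. This form is positive definite on
$iV$, so that $V\oplus iV=sl(2,\CC)$. Thus $Y=\mathcal R/\Lor$ is a manifold of
dimension 18.

We call $\Psi$ \emph{admissible} if $\psi$ is smooth on $\RR^{24}\times\RR^4$,
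invariant, and zero for $\pi$ outside $\Lor\mathcal K$, with some compact
$\mathcal K\subset\mathcal R$. By (\ref{proper}) such a $\psi$ grows at most
polynomially in $\pi$. Choose a gauge fixing function
$0\le\chi\in C_0^\infty(\mathcal R)$ with $\int\chi(h^{-1}\pi)\,dh=1$ on
$\Lor\mathcal K$, and put $\overline\psi=\gamma^0\psi^\dagger\gamma^0$. Then
\beq\label{sp}
\begin{split}
\langle\Psi|F(\hat g)|\Psi'\rangle(x)
&:=\int d^{24}\pi\,\chi\,|\det g|^3F(g)\Tr(\overline\psi\psi')\\
&\phantom{:}=\int_Ydy\,F(g)\Tr(\overline\psi\psi') ,
\end{split}
\eeq
where $dy$ is the smooth positive quotient of $|\det g|^3d^{24}\pi$ by the Haar
measure. The result is finite and independent of $\chi$. As in \cite{foam}, the
trace is indefinite.

Admissible states are ordinary functions of $\omega$. To see this, let $\Phi$ be
the Schwartz function with Fourier transform $\chi\psi$, so that
\beq\label{av}
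\Psi=\int dh\,U(h)\Phi .
\eeq
Put $r=\|h\|$ and write $h$ as a boost of rapidity $\log r$ between two
rotations. The radial Haar measure is bounded by $Cr\,dr$, and conjugation by
$S(h)$ has norm at most $r$. Moreover, $h^{-1}$ stretches an eight-dimensional
subspace of $\RR^{24}$ by the factor $r$. Hence
$\int|\Phi(h^{-1}\omega)||f(\omega)|\,d^{24}\omega\le Cr^{-8}$ for each Schwartz
function $f$, and (\ref{av}) converges to a locally integrable function. For
regular $\omega$ and $t>0$, (\ref{proper}) gives $|h^{-1}t\omega|\ge tr/C$, so the
integral converges there with all derivatives. Consequently $\Psi$ is smooth on
the regular cone and decreases faster than any power along each of its rays.

\section{Exact solutions}

We shall prove the following statement.

\medskip\noindent
\emph{Let $\rho(g,x)$ be a smooth real function on $\mathcal M\times\RR^4$ which
is periodic in each $x^\mu$ and vanishes for $g$ outside a compact set
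$\mathcal C\subset\mathcal M$. Then, for every $\lambda$ and every ordering, the
equation $D\Psi=0$ has an admissible solution such that}
\beq\label{main}
\langle\Psi|F(\hat g)|\Psi\rangle(x)=\int_{\mathcal M}dg\,F(g)\,\rho(g,x)
\eeq
\emph{for all $x\in\RR^4$ and all continuous functions $F$ on $\mathcal M$.}
\medskip

The space $Y$ has eight dimensions more than $\mathcal M$. We shall produce each
Fourier mode of $\rho$ separately, and place the pieces at different values of the
extra variables, so that they do not interfere. For
$$
\psi=\begin{pmatrix}0&B\\E^\dagger&0\end{pmatrix}
$$
we have $\Tr(\overline\psi\psi)=2\re\tr(EB)$, and (\ref{red}) becomes
\beq\label{BE}
Z^\mu\der_\mu B+\lambda'B=0,\qquad \der_\mu E\,Z^\mu+\lambda'E=0 .
\eeq
These equations are covariant under $\Lor$ and contain $\pi$ only as a parameter.
It suffices to solve them on local sections of $\mathcal R\to Y$ and to extend
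the result by invariance.

We first choose coordinates on $Y$. Consider the curve in $\mathcal R$ given, for
small real $\tau$, by
\beq\label{ref}
Z_\tau(k)=\begin{pmatrix}i\sqrt{1+i\tau}\,k_2&k_0+ik_3\\
k_1+ik_3&-i\sqrt{1+i\tau}\,k_2\end{pmatrix}.
\eeq
On this curve
\beq\label{Gref}
G^{\mu\nu}k_\mu k_\nu=k_0k_1-k_2^2-k_3^2+i\big(k_3(k_0+k_1)-\tau k_2^2\big),
\eeq
so the metric has the constant value $g_*(k,k)=\frac12(k_0k_1-k_2^2-k_3^2)$. The
function
$$
\mathcal T=\tr\big((\re G)^{-1}\im G\big)
$$
is invariant under $\Lor$ and under $GL(4,\RR)$ acting on the index $\mu$, and it
equals $\tau$ on the curve.

The map $g:Y\to\mathcal M$ is a submersion, since it commutes with $GL(4,\RR)$,
which is transitive on $\mathcal M$. On its fibre over $g_*$ we can therefore take
local coordinates $u=(\tau,u')$, with $\tau=\mathcal T$ and $u'\in\RR^7$, in which
the curve is $u'=0$. Let $Z_u$ be a smooth section over a small closed ball
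$|u|\le u_0$ which extends (\ref{ref}). By regularity,
$Z_u:\CC^4\to sl(2,\CC)$ has a linear right inverse $N_u$, smooth in $u$.

Next we adapt the frame to a direction $z\in S^3\subset\RR^4$. For any
$g\in\mathcal M$, the covector $z$ and a timelike covector not parallel to it span
a plane of signature $+-$. Taking a null basis of this plane and an orthogonal
basis of its complement, we obtain $A(g,z)\in GL(4,\RR)$ with
\beq
g(k,k)=g_*(Ak,Ak),\qquad Az=(z'_0,z'_1,0,0),\quad z'_0\ne0 .
\eeq
This can be done smoothly near any given $(g,z)$. Cover $\mathcal C\times S^3$ by
finitely many such neighbourhoods $O_j$, with frames $A_j$. Choose real
$\theta_j,\tilde\theta_j\in C_0^\infty(O_j)$ such that $\sum_j\theta_j=1$ on
$\mathcal C\times S^3$ and $\tilde\theta_j\theta_j=\theta_j$. For fixed $j$ and
$z$ the formula
\beq\label{chart}
Z(k)=Z_u\big(A_j(g,z)k\big)
\eeq
defines a local section with metric $g$ and $\mathcal T=\tau$. The variables
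$(g,u)$ are coordinates on $Y$, in which $dy=\Delta_j(g,z,u)\,dg\,du$ with
$\Delta_j$ smooth and positive.

Now expand $\rho=\sum_l\rho_l(g)e^{il\cdot x}$, where $l$ runs over a lattice in
$\RR^4$. Put $z=l/|l|$, with any fixed $z$ for $l=0$, and
$\delta_l=\delta(1+|l|)^{-5}$ with a small $\delta>0$. On the part
$|u'|\le\delta_l$ of the section (\ref{chart}) we shall find solutions $B_l,E_l$
of (\ref{BE}) such that
\beq\label{mode}
\tr(E_lB_l)=e^{il\cdot x}.
\eeq
All estimates below are uniform in $j$, $l$, $u$ and
$(g,z)\in\operatorname{supp}\tilde\theta_j$. We use the Pauli matrices,
$\sigma_\pm=\frac12(\sigma_1\pm i\sigma_2)$ and $P_0=\diag(1,0)$.

For $l=0$ introduce the complex linear functions
$\zeta_i=(A_j^{-1}N_u\sigma_i)_\mu x^\mu$, for which
$Z^\mu\der_\mu\zeta_i=\sigma_i$, and put
\beq\label{zero}
B_0=e^{-\lambda'\zeta_3}P_0,\qquad
E_0=e^{\lambda'\zeta_3}(P_0-2\lambda'\zeta_1\sigma_+).
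\eeq
Equations (\ref{BE}) and (\ref{mode}) follow from $\sigma_3P_0=P_0\sigma_3=P_0$,
$\sigma_+\sigma_3=-\sigma_+$, $\sigma_+\sigma_1=P_0$ and $\sigma_+P_0=0$.

For $l\ne0$ we have $A_jl=(l'_0,l'_1,0,0)$ with $|l'_0|\ge c|l|$, $c>0$. By
(\ref{ref}),
$$
M:=Z(l)=l'_0\sigma_++l'_1\sigma_-+O(|l|\delta_l).
$$
For small $\delta$ this gives $|M_{12}|\ge c|l|/2$ and $M_{11}=O(1)$. Define
\beq
\begin{gathered}
\varepsilon=\frac{2i\lambda'-M_{11}}{M_{12}},\qquad
P=\begin{pmatrix}1&0\\ \varepsilon&0\end{pmatrix},\\
K=i\lambda'(2P-1)+PM(1-P).
\end{gathered}
\eeq
Then $P^2=P$, $\tr P=1$ and $PMP=(M_{11}+\varepsilon M_{12})P=2i\lambda'P$. It
follows that
\beq\label{KP}
\tr K=0,\qquad KP=i\lambda'P,\qquad P(M-K)=i\lambda'P .
\eeq
With $\kappa=(l'_0,0,0,0)$, the complex covector
\beq\label{k}
k=A_j^{-1}\big[\kappa+N_u\big(K-Z_u(\kappa)\big)\big]
\eeq
satisfies $Z(k)=K$ and $Z(l-k)=M-K$. By (\ref{KP}), the plane waves
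\beq\label{waves}
B_l=Pe^{ik\cdot x},\qquad E_l=Pe^{i(l-k)\cdot x}
\eeq
solve (\ref{BE}) and obey (\ref{mode}).

The purpose of the adapted frame is to keep $\im k$ bounded. Since
$\varepsilon=O(|l|^{-1})$, we have $K=l'_0\sigma_++O(1)=Z_u(\kappa)+O(1)$. As
$\kappa$ and $A_j$ are real, (\ref{k}) gives $\im k=O(1)$. The lower bound on
$M_{12}$ also shows that each derivative of $P$ and $k$ with respect to $(g,u)$ is
bounded by a power of $|l|$. Hence, for bounded $x$, \emph{each derivative of
$B_l$ and $E_l$ with respect to $(g,u,x)$ is bounded by a power of $1+|l|$.}

It remains to add up the modes. The sum $\sum_{j,l}\delta_l$ is finite and
proportional to $\delta$. For small $\delta$ we can therefore choose pairwise
disjoint intervals $|\tau-\tau_{jl}|<\delta_l$ inside $|\tau|<u_0/2$. By rescaling
one fixed bump function we obtain real $b_{jl}(u)$, supported in the open ball of
radius $\delta_l$ about $(\tau_{jl},0)$, with $\int b_{jl}^2\,du=1$. Their
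derivatives also grow at most polynomially in $l$.

Omit those $l$ for which $\rho_l=0$, and put $a_l=\|\rho_l\|_\infty^{1/4}$. These
numbers decrease faster than any power of $|l|$. The Landau-Kolmogorov
inequality gives, for each $N$,
\beq\label{LK}
\|\rho_l\|_{C^N}\le C_N\|\rho_l\|_\infty^{1/2}\|\rho_l\|_{C^{2N}}^{1/2}
\le C'_N\,a_l^2 .
\eeq
Let $\psi_{jl}$ be the invariant function whose blocks on the section
(\ref{chart}) are
\beq\label{pieces}
B=\frac{\theta_j\,\rho_l}{2a_l\Delta_j}\,b_{jl}\,B_l,\qquad
E=a_l\,\tilde\theta_j\,b_{jl}\,E_l ,
\eeq
extended by zero outside the chart. Set $\psi=\sum_{j,l}\psi_{jl}$.

The sections (\ref{chart}) depend smoothly on $(g,z,u)$, and these variables range
over compact sets. So all terms are supported in one set $\Lor\mathcal K$. By
(\ref{proper}), a bounded set of $\pi$ involves only a compact set of group
elements, and the passage from $(h,g,u)$ to $\pi$ and its inverse have uniformly
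bounded derivatives there. Together with (\ref{LK}), this bounds the $C^N$ norm of
$\psi_{jl}$ on any compact set by $a_l$ times a power of $1+|l|$. The series
therefore converges with all derivatives to an admissible solution.

Finally, different terms are supported at different values of $\mathcal T$, so
that (\ref{sp}) contains no cross terms. Using (\ref{mode}) and (\ref{pieces}) we
find
$$
\langle\Psi|F(\hat g)|\Psi\rangle
=\sum_{j,l}\int dg\,F\,\theta_j\re\big(\rho_le^{il\cdot x}\big)
=\int dg\,F\rho ,
$$
which proves (\ref{main}).

\section{Curved space-times and quantum cosmology}

Let $g_{\rm cl}^{\mu\nu}(x)$ be a smooth Lorentzian metric defined near a compact
set $W\subset\RR^4$. Let $0\le\varphi\le1$ be a smooth function equal to 1 near
$W$, with compact support in the domain of $g_{\rm cl}$. Take a smooth even
probability density $b$ on symmetric matrices, supported in a sufficiently small
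ball, and put
\beq\label{rho}
\rho(g,x)=\varphi(x)\,b\big(g-g_{\rm cl}(x)\big)
+\big(1-\varphi(x)\big)\,b(g-\eta).
\eeq
We extend this function periodically from a large cube. By (\ref{main}),
\emph{there is an exact solution with}
\beq\label{norm}
\langle\Psi|\Psi\rangle=1\ \ \text{on }\RR^4,\qquad
\langle\Psi|\hat g^{\mu\nu}|\Psi\rangle=g^{\mu\nu}_{\rm cl}\ \ \text{on }W .
\eeq
Its distribution of the metric is non-negative everywhere, and on $W$ it is as
narrow as we please.

In \cite{source} the wave function is also required to satisfy the harmonic
condition on the average,
\beq\label{ddf}
\der_\mu\langle\Psi|\widehat{\mathfrak e g^{\mu\nu}}|\Psi\rangle=0 ,
\eeq
where we now understand $\mathfrak e$ as $|\det g^{\mu\nu}|^{-1/2}$. The map
$g\mapsto\mathfrak eg$ is a smooth involution of $\mathcal M$, so (\ref{rho}) can
be written in the variables $\mathfrak eg^{\mu\nu}$ instead. The average of
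$\mathfrak eg^{\mu\nu}$ then takes its classical value near $W$. Thus (\ref{ddf})
holds on $W$ whenever the coordinates are harmonic for $g_{\rm cl}$.

This applies to the flat FLRW metric of \cite{source},
$$
ds^2=a(x^0)^6(dx^0)^2-a(x^0)^2d\mathbf x^2,\qquad
\mathfrak eg^{\mu\nu}=\diag(1,-a^4,-a^4,-a^4).
$$
On any compact region where $a>0$ it is represented by a normalized solution of
the complete equation which obeys (\ref{ddf}), with no restriction on $\lambda$.
The same holds for the Schwarzschild exterior in harmonic coordinates. For
Minkowski space we take $\varphi=0$. Only the explicit mode (\ref{zero}) is then
needed, and (\ref{norm}) and (\ref{ddf}) hold on the whole of $\RR^4$.

\section{Transition amplitudes}

On invariant functions, and at fixed $\pi$, the operator $D$ has constant
coefficients in $x$. We use the following form of the Malgrange-Ehrenpreis
theorem: non-zero scalar operators with constant coefficients and bounded order
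have fundamental solutions which depend smoothly on the coefficients
\cite{alpdo}. Let $\mathcal E$ be such a fundamental solution of
$\lambda^2-G^{\mu\nu}\der_\mu\der_\nu$. For $c_1=c_2$, (\ref{G}) shows that
\beq
\diag\big((\lambda-Z^\mu\der_\mu)\mathcal E,\
(\lambda-Z^{\mu\dagger}\der_\mu)\mathcal E^*\big)(x-x')
\eeq
is a Green function. For other orderings one uses the cofactor matrix and the
determinant of the symbol. This determinant is $\Lor$-invariant, and it is not
the zero polynomial because $G\ne0$ on $\mathcal R$. So \emph{$D\Psi=f$ has an
admissible solution for each admissible source with compact support in $x$.}

The amplitudes $\langle\omega,x|\omega',x'\rangle$ of \cite{foam,mink,recent} are,
however, Green functions on the whole space of $X=(x,\omega)$. We now show that
these do not exist.

\medskip\noindent
\emph{For every $\lambda$, every ordering and every non-empty open set
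$\Omega\subset\RR^{28}$ there is a scalar $f\in C_0^\infty(\Omega)$ such that
$D\Psi=f$ has no distributional solution in $\Omega$. In particular, no
distribution $\mathcal G$ on $\Omega\times\Omega$ satisfies
$D_X\mathcal G=\delta(X-X')$.}
\medskip

The mechanism is that of Lewy's example \cite{lewy}. Let $\Xi=(k,\pi)$ be
conjugate to $X$, and $\{f,f'\}=f_\Xi\cdot f'_X-f_X\cdot f'_\Xi$. The upper two
rows of $\Psi$ obey a closed $8\times8$ system $D_+$. Its principal symbol is left
multiplication by $iZ(p)$, where
$$
p_\mu=k_\mu-\tfrac12\,\omega_\mu\cdot m,\qquad m=[\omega_\beta,\pi^\beta].
$$
The square of this symbol is $-q$, with $q=G^{\mu\nu}p_\mu p_\nu$.

The function $m$ generates Lorentz rotations,
$\{\xi\cdot m,\omega_\nu\}=[\xi,\omega_\nu]$, and so commutes with the invariants
$G^{\alpha\beta}$ and $\omega_\nu\cdot m$. This gives
$$
\{p_\mu,p_\nu\}=\tfrac14\,m\cdot[\omega_\mu,\omega_\nu],\qquad
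\{G^{\alpha\beta},p_\mu\}=\delta^\alpha_\mu R^\beta+\delta^\beta_\mu R^\alpha ,
$$
where $R^\beta=-i\tr(m_+Z^\beta)$. Put $v^\mu=G^{\mu\nu}p_\nu$. The second bracket
enters $\{q,q^*\}$ through
$p_\alpha p_\beta v^{*\mu}\{G^{\alpha\beta},p_\mu\}=2q^*p_\beta R^\beta$ and its
conjugate. Hence
\beq\label{levi}
\{q,q^*\}=v^\mu v^{*\nu}\,m\cdot[\omega_\mu,\omega_\nu]\qquad\text{on } q=0 .
\eeq

Take $\pi$ from (\ref{ref}) at $\tau=0$, and choose $k$ so that $p=(1,0,0,0)$. By
(\ref{Gref}), $q=0$, $v=(0,\frac12,0,\frac i2)$ and $Z(p)=\sigma_+$. Then
$$
\{q,q^*\}=-\tfrac i2\,[\omega_\beta,\pi^\beta]\cdot[\omega_1,\omega_3].
$$
This polynomial in $\omega$ is not zero. Its only term containing $\omega_0$ is
proportional to $[\omega_0,\pi^0]\cdot[\omega_1,\omega_3]$, where $\pi^0\ne0$ and
$\mathfrak g$ is semisimple. So there is a point $(X_0,\Xi_0)$ with
$X_0\in\Omega$ at which $q=0$ and $\{q,q^*\}=-2i\im(q^*_\Xi\cdot q_X)\ne0$. The
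bracket is odd in $\Xi$, while $Z(p)$ is even. Changing the sign of $\Xi_0$ if
necessary, we have $\im(q^*_\Xi\cdot q_X)<0$.

The rest is H\"ormander's argument \cite{lpdo}, which we repeat because $D_+$ is a
system (see \cite{dencker} for the general theory). Suppose that $D\Psi=f$ is
solvable for all scalar $f$. Let $\iota\in\CC^8$ be the upper half of the unit
matrix and $D_+^t$ the transpose of $D_+$. Fix a closed ball about $X_0$ in
$\Omega$. Then there are $C$ and $N$ such that
\beq\label{apriori}
\Big|\int f\,\iota\cdot V\Big|\le C\,\|f\|_{C^N}\|D_+^tV\|_{C^N}
\eeq
for all smooth $f$ and $V$ supported in the ball. Indeed, for fixed $f$ the
integral is the value of a distribution on $D_+^tV$, and Baire's theorem in the
variable $f$ makes the bound uniform.

We use the algebraic lemma of \cite{lpdo}: for complex vectors $a\ne0$ and $b$,
there is a symmetric matrix $H$ with $\im H>0$ and $Ha=b$ if and only if
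$\im(a^*\cdot b)>0$. It gives such an $H$ with $Hq_\Xi=-q_X$ at $(X_0,\Xi_0)$. By
the Cauchy-Kovalevskaya theorem we solve $q(X,d\phi)=0$ near $X_0$, with
$d\phi(X_0)=\Xi_0$ and
$$
\phi=\Xi_0\cdot(X-X_0)+\tfrac12(X-X_0)\cdot H(X-X_0)
$$
on a coordinate hyperplane through $X_0$ transversal to $q_\Xi$. The Hessian of
$\phi$ at $X_0$ agrees with $H$ on this hyperplane and maps $q_\Xi$ to $-q_X$. It
therefore equals $H$, and $\im\phi\ge c|X-X_0|^2$ near $X_0$.

The operator $(D_+^t)^2$ has the scalar principal symbol $-q$. Its transport
equations have the scalar principal part $q_\Xi(X,d\phi)\cdot\der_X$ and analytic
coefficients, and can be solved by the same theorem. For any integer $Q$ we thus
obtain
$$
\Theta_t=e^{it\phi}\sum_{j=0}^Qt^{-j}w_j,\qquad
(D_+^t)^2\Theta_t=e^{it\phi}\,O(t^{2-Q})\quad(t\to\infty),
$$
with $w_0(X_0)$ arbitrary. Let $V_t$ be $D_+^t\Theta_t$ times a cutoff function
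with small support, equal to 1 near $X_0$. Derivatives of the cutoff give
exponentially small terms, so that $\|D_+^tV_t\|_{C^N}=O(t^{N+2-Q})$. For
$f_t(X)=f(t(X-X_0))$ we have $\|f_t\|_{C^N}=O(t^N)$, whereas
$$
t^{26}\int f_t\,\iota\cdot V_t\ \longrightarrow\
(i\sigma_+\iota)\cdot w_0(X_0)\int e^{i\Xi_0\cdot X}f(X)\,d^{28}X .
$$
The limit is non-zero for suitable $f$ and $w_0(X_0)$. This contradicts
(\ref{apriori}) when $Q>2N+28$. The assertion about $\mathcal G$ follows, since
$\int\mathcal G(X,X')f(X')\,dX'$ would be a solution for every $f$.

\section{Discussion}

For the complete Lorentzian equation we have found that (i) normalized solutions
exist for every cosmological constant and ordering, (ii) they include states of
arbitrary curved metrics on compact regions, and (iii) Green functions exist on
invariant states but not on the whole bundle of spin connections. The obstruction
(\ref{levi}) is proportional to the generator of Lorentz rotations. This suggests
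treating $J_a\Psi=0$ as a constraint of the theory, analogous to the Gauss law.

The scope of (i) and (ii) is limited in three ways. First, the norm is taken with
the volume of the Lorentz group removed. Whether there are non-invariant
solutions which are square integrable over all of $\RR^{24}$ is not decided here.
Second, the construction uses the commutator form of the spin term adopted in
\cite{mink,recent}. It does not cover the reading of that term in
\cite{source,foam} as a left multiplication. The vanishing of
$\hat{\mathfrak e}^{-1}$ and the non-existence of Green functions hold in either
reading, since the spin term does not affect the principal symbol. Third, the
scalar product remains indefinite. In Section 5 the distribution of the metric is
non-negative, but the density on $Y$ in general is not.

Finally, the metric in (\ref{norm}) need not satisfy Einstein's equations. These
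equations for the average metric therefore do not follow from the Schr\"odinger
equation and normalization. This does not contradict the Ehrenfest-type relations
sketched in \cite{ehrenfest}, which concern averages of other composite operators,
although those averages have to be redefined with a non-vanishing measure. A
further condition on the states, for instance a positivity condition, is needed
to select the classical dynamics.

\end{document}
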